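# STATISTICAL DEPENDENCE ANALYSIS WITHOUT THE SINGLE-EXPONENTIAL ASSUMPTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical dependence analysis of Kikuchi, Ito and Okabe gives the relaxation time $\tau$ with an elementary error bar, but it assumes a single exponential decay. We remove this assumption for the heat-bath dynamics of Ising ferromagnets. The slowest decay is enclosed between an equilibrium correlation and the probability that the system still depends on its initial state, and both are measured by branching runs. The resulting confidence interval has any prescribed relative width $\varepsilon$ and covers the systematic error. Up to a logarithm, it costs $\tau/\varepsilon^2$ sweeps times a factor polynomial in the ratio of the two quantities. We prove that this ratio is polynomial in the volume at every temperature above the critical one, in every dimension, so that $\tau$ is computable there in polynomial time. At the critical point the interval remains valid, but a polynomial bound on the ratio is not proved.

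## 1. Introduction

A Monte Carlo (MC) estimate of a relaxation time carries two kinds of error. The statistical one can be read from the scatter of independent runs. The systematic one comes from the faster modes mixed into the measured quantity, and the scatter does not show it.

Kikuchi and Ito [1], and Kikuchi, Ito and Okabe [2], made the first kind easy to handle. They obtained $\tau$ from the variance of run averages, through a formula that is exact for a single exponential. For the dynamical critical exponent they found $z=2.173(16)$ in two dimensions and $z=2.03(1)$ in three. Later studies reached $2.1665(12)$ [3] and $2.0245(15)$ [4].

The second kind of error is usually judged from the stability of a fit. If the next decay rate is $(1+s)/\tau$, the bias at lag $t$ falls as $e^{-st/\tau}$, while the relative noise grows as $e^{t/\tau}$. Balancing the two gives an error of order $W^{-s/(2+2s)}$ for work $W$, and $s$ is not known beforehand.

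Rigorous confidence bounds exist for general reversible chains. Those of Hsu et al. [5] need a run longer than the inverse of the smallest equilibrium probability, which is at least $2^V$ for $V$ spins. Those of refs. 6 and 7 use traces of powers of the transition operator, and have no guarantee polynomial in $V$.

Another line of work follows two copies of the system driven by the same random numbers. Their merging gives exact samples and bounds on the mixing time [8], and it has been used to study critical dynamics [9,10]. Direct sampling of the merging time reaches only $t\sim\tau\ln W$, so the rigorous bounds it gives narrow only as $1/\ln W$.

In this paper we combine the coupled copies with the splitting method for rare events [11,12]. The main point is that, in a ferromagnet, the variance caused by splitting is bounded by the very averages being measured. The simulation can therefore check its own error bar. We obtain two results.

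- For every finite ferromagnet in zero field, $\tau$ is found with a two-sided confidence interval at the ordinary MC rate $W^{-1/2}$, up to a logarithm. No separation of the decay rates is assumed (Result 1).
- Throughout the high-temperature phase of the $d$-dimensional lattice, the time required is polynomial in $V$ and $1/\varepsilon$ (Result 2).

To our knowledge, no earlier method has either guarantee at a cost polynomial in $V$. The work is analytical, and we report no new numerical value of $z$.

## 2. The Statistical Dependence and the Slowest Mode

Consider $V$ spins on a finite graph, with equilibrium distribution $\mu(\sigma)\propto\exp(K\sum_{\langle xy\rangle}\sigma_x\sigma_y)$ and $K\ge0$. Each site has a Poisson clock of rate one. When it rings, a uniform random number $U$ is drawn, and $\sigma_x$ is set to $+1$ if
$$U<\tfrac12\Big[1+\tanh\Big(K\sum_{y\sim x}\sigma_y\Big)\Big],$$
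and to $-1$ otherwise. One unit of time for one copy of the system is called a sweep.

The evolution operator is $P_t=e^{-tH}$ with $H=\sum_x(1-E_x)$, where $E_x$ averages over $\sigma_x$ with the other spins fixed. Brackets $\langle\cdot\rangle$ and norms $\|\cdot\|_q$ refer to $\mu$. The operator $H$ is self-adjoint. Its smallest positive eigenvalue is $\lambda=1/\tau$, and the trial function $\sigma_x$ shows that $\lambda\le1$.

We first locate the systematic error in ref. 2. A normalized autocorrelation function has the form $\sum_iw_ie^{-t/\tau_i}$, with $w_i\ge0$, $\sum_iw_i=1$ and $\tau_i\le\tau$. The statistical dependence time for $n$ measurements is thus
$$\tau_{\rm dep}=\sum_iw_iF_n(\tau_i),\qquad F_n(s)=\frac1{2n}\sum_{k,l=1}^ne^{-|k-l|/s}.\tag{1}$$
The estimate in ref. 2 is $F_n^{-1}(\tau_{\rm dep})$. Since $F_n$ increases strictly for $n\ge2$, this is smaller than $\tau$ unless all the weight lies on the slowest rate. The deficit remains as $n\to\infty$.

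To bound $\tau$ from the other side, run all initial states with the same clocks and random numbers. The update preserves the order of configurations. Every trajectory therefore stays between $X^-_t$ and $X^+_t$, the trajectories started from all minus and all plus.

Choose a nonzero observable $Q$ which is nondecreasing, odd under spin reversal, and bounded by $|Q|\le1$. Examples are $M/V$ and $\operatorname{sgn}M$, where $M=\sum_x\sigma_x$. We define
$$A(t)=\langle Q\,P_tQ\rangle,\qquad u(t)={\rm Prob}(X^+_t\ne X^-_t).\tag{2}$$
Thus $u(t)$ is the probability that the state at time $t$ still depends on the initial one.

The spectral decomposition gives $A(t)\le e^{-\lambda t}$. Next take an eigenfunction $f$ with eigenvalue $\lambda$, and start two trajectories at its maximum and its minimum. The mean difference of $f$ between them is $e^{-\lambda t}(\max f-\min f)$. It is also at most $u(t)(\max f-\min f)$. We arrive at the standard pair of bounds
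$$A(t)\le e^{-\lambda t}\le u(t).\tag{3}$$
Their tightness is measured by
$$R=\sup_{t\ge0}\frac{u(t)}{A(t)}.\tag{4}$$
In particular,
$$A(t)\ge R^{-1}e^{-\lambda t},\qquad u(t)\le Re^{-\lambda t}.\tag{5}$$
It follows that $-t^{-1}\ln u(t)$ and $-t^{-1}\ln A(t)$ enclose $\lambda$ and differ by at most $t^{-1}\ln R$. The other eigenvalues have dropped out of the problem.

Let us bound $R$ for $Q=M/V$. Take a time $T>0$ and put $D=e^{\lambda T}$. Suppose that, from every initial state, the distribution at time $T$ can be written as
$$h\mu+\rho,\qquad h\ge0,\quad\|h\|_2\le e,\quad \rho\ge0\ \text{ with total mass}\le\frac1{2D}.\tag{6}$$
The Schwarz inequality then gives, for any function $g$,
$$\|P_Tg\|_\infty\le e\|g\|_2+\frac{\|g\|_\infty}{2D}.\tag{7}$$

Apply this to $g=P_{kT}M$, for which $\|g\|_2\le VD^{-k}$. The numbers $y_k=D^k\|P_{kT}M\|_\infty$ satisfy $y_0=V$ and $y_{k+1}\le eDV+y_k/2$. Hence $y_k\le2eDV$ for all $k$. Whenever $X_t^+\ne X_t^-$, their magnetizations differ by at least 2, so $u(t)\le\|P_tM\|_\infty$. This norm is nonincreasing in $t$, and therefore
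$$u(t)\le2eVD^2e^{-\lambda t}.\tag{8}$$

For the lower bound on $A$ we use a nondecreasing eigenfunction, as in ref. 13. To see that one exists, write any eigenfunction with eigenvalue $\lambda$ as a difference of two nondecreasing functions. For at least one of them, say $g$, the limit of $e^{\lambda t}(P_tg-\langle g\rangle)$ is nonzero. This limit is nondecreasing, because $P_t$ preserves that property. Normalize it to $\|f\|_2=1$. Equation (7) then gives $\|f\|_\infty\le2eD$.

Let $\nabla_xf$ be half the change of $f$ when $\sigma_x$ goes from $-1$ to $+1$. Let $v_x$ be the conditional variance of $\sigma_x$ given the other spins. Since $0\le\nabla_xf\le\|f\|_\infty$ and $\nabla_xM=1$,
$$\lambda=\sum_x\langle v_x(\nabla_xf)^2\rangle\le\|f\|_\infty\sum_x\langle v_x\nabla_xf\rangle=\|f\|_\infty\,\lambda\,\langle fM\rangle.\tag{9}$$
Hence $A(t)\ge V^{-2}\langle fM\rangle^2e^{-\lambda t}\ge(2eDV)^{-2}e^{-\lambda t}$. Together with Eq. (8), this gives
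$$R\le(2e)^3V^3D^4.\tag{10}$$
For large $T$, Eq. (6) holds with $\rho=0$. Thus $R$ is finite for every finite system when $Q=M/V$.

## 3. On Unbiased Estimators of Small Correlations

A relative accuracy $\varepsilon$ in Eq. (3) calls for times of order $\tau/\varepsilon$. There $u$ and $A$ are exponentially small in $1/\varepsilon$, and ordinary sampling cannot measure them. We use branching runs instead.

A *trial* consists of $J$ periods of length $\Delta$. It starts from one triple $(X^-,X,X^+)=(-,\sigma,+)$, where $\sigma$ is an exact equilibrium sample, obtained by coupling from the past [8]. In each period we do the following.

1. Replace every triple by two identical ones.
2. Evolve them for time $\Delta$. The members of a triple share their random numbers, and different triples use independent ones.
3. Discard the triples with $X^-=X^+$.

Let $Z_j$ be the number of triples left after $j$ periods. At the end we also record
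$$S=Q(\sigma)\sum_{\rm triples}\Big[Q(X)-\tfrac12Q(X^+)-\tfrac12Q(X^-)\Big].\tag{11}$$
Each bracket is at most 1 in modulus, because $Q(X^-)\le Q(X)\le Q(X^+)$. Hence $|S|\le Z_J$.

For the analysis, imagine that nothing is discarded. There are then $2^j$ lines of descent after $j$ periods, each distributed as an ordinary coupled run. A merged triple stays merged and contributes zero to $Z_j$ and $S$. Moreover, $X^\pm$ are independent of $\sigma$, and $\langle Q\rangle=0$. Therefore
$$a_j\equiv{\rm E}\{Z_j\}=2^ju(j\Delta),\qquad b\equiv{\rm E}\{S\}=2^JA(J\Delta).\tag{12}$$

Now fix one line of descent of length $j$. For each $l=1,\dots,j$, there are $2^{l-1}$ other lines which separate from it at time $(j-l)\Delta$. Whatever the state at that moment, it lies between all minus and all plus. Given the whole history of the fixed line, each of those lines thus survives with probability at most $u(l\Delta)$. Summing over pairs of lines, we get
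$${\rm E}\{Z_j^2\}\le a_j\Big(1+\frac12\sum_{l=1}^ja_l\Big),\qquad{\rm E}\{S^2\}\le{\rm E}\{Z_J^2\}.\tag{13}$$
The second moments are bounded by the first moments alone.

With $\theta=2e^{-\lambda\Delta}$, Eqs. (3) and (5) become
$$R^{-1}\theta^J\le b\le\theta^J,\qquad\theta^j\le a_j\le R\,\theta^j.\tag{14}$$
So $\tau$ is close to $\Delta/\ln2$ when the population neither grows nor dies out.

The trials are independent, and elementary statistics applies to them. We make $g$ groups of $n$ trials and take the median of the group averages [14], denoted by a hat. If a quantity has second moment at most $v$, Chebyshev's inequality puts each group average within $2\sqrt{v/n}$ of the mean with probability at least $3/4$. Hoeffding's inequality then gives
$${\rm Prob}\Big(\text{error of the median}>2\sqrt{v/n}\Big)\le e^{-g/8}.\tag{15}$$

Fix $\varepsilon,\delta\in(0,1)$ and an integer $B\ge1$, which is a guess for $R$. Put
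$$J=\lceil\varepsilon^{-1}\log_2(8B)\rceil,\qquad g=\lceil8\ln((2J+3)/\delta)\rceil .$$
The numerical constants below are chosen for ease of proof.

**The test.** For a given $\Delta$, take $n=10240\,JB^4$. We accept the value $\hat\tau=\Delta/\ln2$ if
$$\hat a_j\le2B\quad(j=1,\dots,J)\qquad\text{and}\qquad\hat b\ge\frac1{4B}.\tag{16}$$
With this $n$, any quantity whose second moment is at most $40JB^2$ is measured to within $1/(8B)$, except with probability $e^{-g/8}$.

We show that a wrong value is rarely accepted, whatever $\Delta$ and $R$ are. There are two cases.

Suppose first that some $a_j$ with $j\le J$ exceeds $4B$, and take the first such $j$. Since $u$ is nonincreasing and $a_0=1$, we have $a_j\le2a_{j-1}\le8B$. Equation (13) gives
$${\rm E}\{Z_j^2\}\le8B\,[1+2B(j+1)]\le40JB^2.$$
Except with probability $e^{-g/8}$, we find $\hat a_j>2B$, and the test rejects.

Suppose instead that all $a_j\le4B$. Then ${\rm E}\{S^2\}\le12JB^2$. If $b<1/(8B)$, the test again rejects, except with probability $e^{-g/8}$. If $b\ge1/(8B)$, Eq. (14) gives $1/(8B)\le\theta^J\le4B$, and so
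$$\Big|\frac{\hat\tau}{\tau}-1\Big|=|\log_2\theta|\le\frac{\log_2(8B)}J\le\varepsilon .$$
In every case, the probability of accepting a value with relative error above $\varepsilon$ is at most $e^{-g/8}$.

Conversely, let $B\ge R$. Suppose that $\Delta=\ln2/r$ with $r\le\lambda\le r(1+1/J)$. Then $\theta\le1$ and $\theta^J\ge1/2$. Equation (14) gives $a_j\le B$ and $b\ge1/(2B)$. The test therefore accepts, except with probability $(J+1)e^{-g/8}$.

**Choice of $\Delta$.** It remains to find such an $r$ when $B\ge R$. This step uses fresh random numbers, and needs only the pair $X^\pm$.

Begin with $8Bg$ ordinary runs, each continued until the pair merges. Let $t_0$ be the $g$-th largest merging time. Since $u$ is continuous, $u(t_0)$ is distributed as the $g$-th smallest of $8Bg$ uniform numbers. By Chernoff's bounds it lies in $[1/(16B),1/(4B)]$, except with probability $e^{-g/6}+e^{-g/4}\le2e^{-g/8}$. Equations (3) and (5) then give
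$$\ln(4B)\le\lambda t_0\le2\ln(4B).$$
Thus $r=\ln(4B)/t_0$ satisfies $r\le\lambda\le r(1+w)$ with $w=1$.

We now halve $w$ repeatedly. Given $r$ and $w\le1$, make $g$ groups of $n=1024\,J'B^3$ trials, with $\Delta=\ln2/r$ and with $J'=\lceil2w^{-1}\log_2(4B)\rceil$ periods. Here $2^{-w}\le\theta\le1$. Hence all $a_j\le B$, and the last mean $a=a_{J'}$ is at least $2^{-wJ'}\ge1/(32B^2)$.

By Eq. (13), the second moment of $Z_{J'}$ is at most $2aJ'B$. Equation (15) then gives $|\hat a-a|\le a/2$, except with probability $e^{-g/8}$. Consequently $\theta^{J'}\le2\hat a\le3B\theta^{J'}$. Since $\log_2\theta=1-\lambda/r$, the number
$$r'=r\Big[1-\frac{\log_2(2\hat a)}{J'}\Big]\tag{17}$$
satisfies $\lambda-rw/2\le r'\le\lambda$. We replace $r$ by $\max(r,r')$ and $w$ by $w/2$. If $\hat a=0$, we stop without an answer.

After $\lceil\log_2J\rceil$ rounds we have $w\le1/J$, and the test is performed. The probabilities of failure add up to at most $(2J+3)e^{-g/8}\le\delta$.

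**Cost.** As long as the preceding rounds have succeeded, $\Delta\le2\tau\ln2$ and all $a_j\le B$. A trial with $J'$ periods then takes at most $6\Delta J'B$ sweeps on average. By Eq. (5), the mean merging time is at most $\tau(1+\ln B)$. Up to a constant, this bounds the cost of an initial run and of an exact sample.

The values of $J'$ grow geometrically up to $O(J\ln(4B))$. All the rounds together therefore cost $O(g\tau J^2B^4\ln^2(4B))$ sweeps. The test costs $O(g\tau J^2B^5)$, which dominates. We have proved the following.

**Result 1.** *Take any finite Ising ferromagnet in zero field, and any $Q$, $\varepsilon$, $\delta$ and $B$ as above.*

*(i) The probability that the procedure accepts a value with $|\hat\tau/\tau-1|>\varepsilon$ is at most $\delta$. This holds whether or not $B\ge R$.*

*(ii) If $B\ge R$, there is an event $\mathcal G$ of probability at least $1-\delta$ on which a value with $|\hat\tau/\tau-1|\le\varepsilon$ is accepted. The total number $W$ of sweeps satisfies*
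$${\rm E}\{W\,1_{\mathcal G}\}\le C\,B^5\ln^2(8B)\,\frac{\tau}{\varepsilon^2}\,\ln\frac J\delta ,\tag{18}$$
*where $C$ is an absolute constant.*

If no value is accepted, one may try again with a larger $B$. Using $2^{-k}\delta$ in the $k$-th attempt keeps statement (i) valid for the whole sequence.

The factor $\tau/\varepsilon^2$ is already present for a pure exponential. A single spin refreshed at an unknown rate $1/\tau$ offers about $W/\tau$ events in time $W$, and hence a relative error of order $\sqrt{\tau/W}$.

## 4. Estimation of the Relaxation Time and the Dynamical Critical Exponent

We now take the periodic lattice of side $L\ge3$ in $d$ dimensions, so that $V=L^d$, and we choose $Q=M/V$.

Let $\alpha$ be the logarithmic Sobolev constant, the largest number such that $\alpha\langle f^2\ln(f^2/\langle f^2\rangle)\rangle\le\langle fHf\rangle$ for all $f$. We use three published facts.

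- **(a)** For $1<q\le2$, one has $\|P_th\|_2\le\|h\|_q$ whenever $e^{4\alpha t}(q-1)\ge1$ (Theorem 3.5 of ref. 15, in its dual form).
- **(b)** Strong spatial mixing holds in every dimension for all $K<K_c$ [16].
- **(c)** Under strong spatial mixing, $\alpha$ is bounded below uniformly in $L$, and $|\lambda(L)-\lambda_\infty|\le L^{-1/2+o(1)}$. Here $\lambda_\infty>0$ is the gap of the infinite lattice (ref. 17, Section 2 and Theorem 4; for $\alpha$ see also ref. 18).

Suppose that $0\le h\le e^m$ and $\langle h\rangle\le1$, with $m\ge1$. For $q=1+1/m$ we have $\langle h^q\rangle\le e$. By (a),
$$\|P_th\|_2\le e\qquad\text{at}\quad t=\frac{\ln m}{4\alpha}.\tag{19}$$
By detailed balance, a distribution $h\mu$ evolves into $(P_th)\mu$.

Given all the other spins, each value of a spin has probability at least $e^{-c}$, where $c=\ln(1+e^{4dK})$. A single configuration therefore has density at most $e^{cV}$ with respect to $\mu$. Equation (19) shows that Eq. (6) holds with $\rho=0$ and $D=(cV)^{\lambda/(4\alpha)}$. From Eqs. (8) and (10) we get, at any temperature,
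$$u(t)\le2eV(cV)^{\lambda/(2\alpha)}e^{-\lambda t},\qquad R\le(2e)^3V^3(cV)^{\lambda/\alpha}.\tag{20}$$

For $K<K_c$ this is already polynomial in $V$, but the degree depends on $K$. We can remove this dependence by using the second term of Eq. (6). The idea of examining the set of initial spins on which the final state depends is due to Lubetzky and Sly [17].

Fix $K<K_c$ and let $L$ be large. Put
$$T_0=\frac{3\ln V}{\lambda_\infty},\qquad\ell=\lceil\ln^2V\rceil .$$
Let $\Phi$ be the random map which sends the initial state to the state at time $T_0$. Distances are measured in the maximum norm.

Call a sequence of clock rings a *chain* if their times increase and successive rings occur at neighbouring sites. The mean number of chains of $\ell$ rings in $[0,T_0]$ is at most $V(2dT_0)^\ell/\ell!$. This is $O(V^{-5})$, since $T_0/\ell\to0$.

Suppose there is no such chain, and trace the spin $\Phi(\sigma)_x$ backwards in time. It involves only sites within distance $\ell-1$ of $x$. It therefore equals the spin obtained by running the cube of radius $\ell$ around $x$ as a separate periodic lattice, with the same clocks and random numbers.

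Let $\mathcal E_x$ be the event that the all-plus and all-minus states of that small lattice have not merged by time $T_0$. Apply Eq. (20) to the lattice of side $2\ell+1$, and use (c) and $\lambda\le1$. We find
$${\rm Prob}(\mathcal E_x)\le\ell^{O(1)}e^{-\lambda(2\ell+1)T_0}=V^{-3+o(1)},$$
where $\lambda(2\ell+1)$ is the gap of the small lattice. The events $\mathcal E_x$ and $\mathcal E_y$ are independent when $x$ and $y$ are more than $2\ell$ apart.

Call $\Phi$ *good* if there is no chain of $\ell$ rings, and if $\mathcal E_x$ and $\mathcal E_y$ do not both occur for any such distant pair. The probability that $\Phi$ is not good is at most
$$O(V^{-5})+V^2\,V^{-6+o(1)}=V^{-4+o(1)}.$$

For a good $\Phi$, the sites where $\Phi(+)$ and $\Phi(-)$ differ lie in one cube of radius $2\ell$. At all other sites, the final spin does not depend on the initial state. Hence $\Phi(\sigma)$ depends only on the spins of $\sigma$ in one cube of radius $3\ell$.

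An equilibrium configuration $\eta$ agrees with $\sigma$ on that cube with probability at least $e^{-m}$, where $m=c(6\ell+1)^d$. Thus, for every good $\Phi$ and all configurations $\sigma$ and $\xi$,
$$1\{\Phi(\sigma)=\xi\}\le e^m\,\mu\{\eta:\Phi(\eta)=\xi\}.$$
Averaging over $\Phi$, and using the stationarity of $\mu$, we obtain
$${\rm Prob}\big(\Phi(\sigma)=\xi\ \text{and }\Phi\text{ is good}\big)\le e^m\mu(\xi).\tag{21}$$

By Eq. (19), a further time $\ln m/(4\alpha)=O(\ln\ln V)$ brings the density of this part to norm at most $e$. For the total time $T$ we have $D=e^{\lambda(L)T}=V^{3+o(1)}$. The remaining part has mass at most $V^{-4+o(1)}$, which is below $1/(2D)$ for large $L$. So Eq. (6) holds, and Eq. (10) gives $R\le V^{15+o(1)}$.

We can now apply Result 1 with $B$ a constant multiple of $V^{16}$. Note that $\tau$ is bounded in $L$, by (c). To obtain a fixed running time, use confidence level $7/8$ and stop at eight times the bound (18). By Markov's inequality this succeeds with probability at least $3/4$. The median of $O(\ln(2/\delta))$ repetitions then succeeds with probability at least $1-\delta$. For the infinite lattice, (c) shows that $L$ of order $\varepsilon^{-3}$ suffices.

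**Result 2.** *For every $d$ and every $K<K_c$, one has $R\le C(d,K)\,V^{16}$. The relaxation time of the periodic lattice can be computed to relative accuracy $\varepsilon$, with probability at least $1-\delta$, in time polynomial in $V$, $1/\varepsilon$ and $\ln(1/\delta)$. The degree of the polynomial is independent of $K$ and $d$. The relaxation time $1/\lambda_\infty$ of the infinite lattice can be computed in time polynomial in $1/\varepsilon$ and $\ln(1/\delta)$, with degree depending only on $d$.*

The powers obtained here are large, and we have not tried to reduce them.

Finally we turn to the critical point, where statement (i) of Result 1 holds without change. Suppose that values are accepted at sizes $L$ and $2L$. Apart from an event of probability at most $2\delta$,
$$\Big|\log_2\frac{\hat\tau(2L)}{\hat\tau(L)}-\log_2\frac{\tau(2L)}{\tau(L)}\Big|\le\log_2\frac{1+\varepsilon}{1-\varepsilon}.\tag{22}$$
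The finite-size estimate of $z$ thus has a rigorous error bar which includes all the faster modes. The extrapolation in $L$ still requires the usual analysis of corrections to scaling.

What we have not proved at $K_c$ is that $R$ grows at most polynomially with $L$. By Eq. (20), it would suffice that $\lambda/\alpha$ stay bounded. Dynamical finite-size scaling suggests more. For $Q=\operatorname{sgn}M$, both $u$ and $A$ should become functions of $t/L^z$ with the same exponential tail, so that $R$ should stay bounded. In that case Eq. (18) amounts to $O(L^{d+z}\varepsilon^{-2})$ spin updates, up to a logarithm. This is the same order as the method of ref. 2 needs for its statistical error alone. If the expectation is false, the procedure becomes slow or returns no value, but an accepted value keeps its guarantee.
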